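# Monotone second-order two-point flux schemes for anisotropic diffusion on general meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every measurable uniformly elliptic tensor and every shape-regular mesh, we construct a linear two-point flux scheme with nonnegative transmissibilities. It is coercive and computes cell averages to second order, uniformly in the tensor. Its stencil has logarithmically many layers. On quasi-uniform planar meshes a bounded stencil suffices. In dimension three and higher the logarithm is necessary for matrices of the usual size, even without monotonicity. For degenerate Fokker–Planck equations we obtain a convergent scheme that is uniquely solvable, order preserving and free-energy diminishing.

## 1. Introduction

Cancès and Guichard [CG] study
$$\partial_tu=\operatorname{div}\big(\eta(u)\Lambda\nabla(p(u)+V)\big)\tag{1.1}$$
with no-flux boundary conditions. They seek a scheme that handles an anisotropic, heterogeneous tensor $\Lambda$ on a prescribed mesh, keeps the gradient structure, and loses no accuracy. Their nonlinear scheme converges and dissipates the free energy. It guarantees positivity only when $p(0)=-\infty$, and no comparison principle, discrete uniqueness or error estimate is proved.

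Two-point fluxes with nonnegative transmissibilities would give all the structural properties. The classical ones, however, are consistent only on meshes orthogonal with respect to $\Lambda$. The difficulty is already present for linear elliptic equations. In Droniou's words [Dr, §4.4], "The question still remains to find a FV method which would be unconditionally coercive and monotone on any type of mesh."

### 1.1 Previous results

- No linear, conservative, linearly exact nine-point scheme is monotone for all quadrilateral grids and tensors [NAE, KNA].
- Nonlinear schemes can restore the maximum principle [Dr, BJK]. The finite volume convergence proofs in [DL, CCL] make assumptions on the numerical solution.
- Linear monotone schemes with wide stencils, and Markov chain approximations, exist on Cartesian grids [FM, NH, SZ]. In the plane, [DDO] uses harmonic coordinates and triangulations adapted to $\Lambda$, with an error estimate under a nondegeneracy condition.
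- Numerical homogenization gives error bounds that are uniform over measurable tensors, without a monotonicity guarantee. It uses $O(\log(1/h))$ layers [MP, Ow, CEL] or a growing local dimension [BL]. A conjectural improvement gives $\log(1/h)^{(d-1)/d}$ layers [HP].
- Ye [Ye] proved that spaces with bounded supports and bounded local dimension cannot converge uniformly if each basis function sees the coefficient only in a bounded number of layers. He left open the *support-only problem*, in which the basis may depend on the whole coefficient.

To my knowledge, no earlier scheme combines monotonicity with second-order accuracy for general meshes and tensors, and the necessary stencil size was unknown.

### 1.2 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\Lambda$ be a measurable symmetric tensor and $\omega$ a measurable weight, with $\kappa^{-1}\le\Lambda,\omega\le\kappa$. Put $d\mu=\omega\,dx$. Means, the inner product $(\cdot,\cdot)$ and the norms $\|\cdot\|_q$ refer to $\mu$, and $\|\cdot\|=\|\cdot\|_2$. The form
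$$a(u,v)=\int_\Omega\Lambda\nabla u\cdot\nabla v\,dx\qquad(u,v\in H^1(\Omega))$$
defines the no-flux operator $A=-\omega^{-1}\operatorname{div}\Lambda\nabla$. Inverses are taken on functions of mean zero. By Stampacchia's estimate and duality, $A^{-1}$ is bounded in $L^q$ for $1\le q\le\infty$.

A *mesh* is a finite family of disjoint connected open cells $K\subset\Omega$ that cover $\Omega$ up to a null set. With $h_K=\operatorname{diam}K$, we always assume shape regularity:
$$|K|\ge\theta h_K^d,\qquad h_L\ge\theta h_K\ \text{ whenever }\operatorname{dist}(K,L)\le\theta h_K .$$
This allows graded and nonconforming meshes, including those of [CG]. Put $h=\max h_K$ and $h_{\min}=\min h_K$. The mesh is *quasi-uniform* if $h_{\min}\ge\theta h$.

Two cells are adjacent if their closures meet. The graph distance $\rho(K,L)$ counts the layers between cells. Let $X$ be the space of cellwise constant functions, $X_0$ its mean-zero subspace, and $\Pi$ the orthogonal projection onto $X$. Let $H\in X$ equal $h_K$ on $K$.

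Unless stated otherwise, **constants depend only on $\Omega$, $\kappa$ and $\theta$.**

A *network* is a family $\tau_{KL}=\tau_{LK}\ge0$, indexed by pairs of distinct cells that need not be adjacent. It defines
$$(A_hv)_K=\frac1{\mu(K)}\sum_L\tau_{KL}(v_K-v_L),\qquad E_h(v,w)=(A_hv,w)=\sum_{\{K,L\}}\tau_{KL}(v_K-v_L)(w_K-w_L).$$
We write $E_h(v)=E_h(v,v)$. Such a scheme is linear, conservative and symmetric, and satisfies the discrete maximum principle.

The *range* of a network is the largest $\rho(K,L)$ with $\tau_{KL}>0$. The network is *coercive* if $\tau_{KL}\ge ch_K^{d-2}$ for adjacent cells. It is *second order* if
$$\|A_h^{-1}f-\Pi A^{-1}f\|\le Ch^2\|f\|\qquad(f\in X_0).\tag{1.2}$$
For a general source $f$ of mean zero, one solves with $\Pi f$. By Lemma 2.1(i) this adds an error of at most $Ch\|f-\Pi f\|$, which is $O(h^2)$ for $f\in H^1$.

### 1.3 Results

**Theorem 1.** There are constants $M\ge2$ and $\gamma>0$ such that every mesh carries a network $\tau^*$, with operator $A_*$, having the following properties.

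(a) $c\,h_K^{d-2}M^{-\rho(K,L)}\le\tau^*_{KL}\le C(h_Kh_L)^{d/2-1}e^{-\gamma\rho(K,L)}$.

(b) For $f\in X_0$,
$$A_*^{-1}f=\Pi A^{-1}f+MH^2f+\text{const}.$$

(c) Deleting all connections longer than $R=C\log(2+1/h_{\min})$ layers leaves a coercive network with
$$\|A_h^{-1}f-\Pi A^{-1}f\|_q\le Ch^2\|f\|_q\qquad(f\in X_0,\ 1\le q\le\infty).$$

**Theorem 2.** Let the mesh be quasi-uniform.

(a) If $d=2$, there is a coercive second-order network of range at most $C$, for every measurable $\Lambda$.

(b) In every dimension there is a coercive network of range at most $C$ such that $A_h^{-1}\Pi f\to A^{-1}f$ in $L^2$ as $h\to0$, for every $f\in L^2$ of mean zero. If $\|A^{-1}f\|_{H^2}\le C_A\|f\|$ for all such $f$, this network is second order, with a constant that also depends on $C_A$.

All these networks satisfy $\|A_h\|\le Ch_{\min}^{-2}$. Among operators of this size, the logarithm cannot be removed when $d\ge3$.

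**Theorem 3.** Let $d\ge3$, $\Omega=(-\pi,\pi)^d$ and $\omega=1$. There are a constant $\kappa$, Cartesian grids of side $h\to0$, and tensors $\kappa^{-1}\le\Lambda_h\le\kappa$ with the following property. Let $A_h$ be any linear operator on $X$, not necessarily symmetric or monotone, that

- maps $X_0$ bijectively onto itself,
- satisfies $\|A_h\|\le C_1h^{-2}$, and
- couples only cells with $\rho(K,L)\le\frac1{16}\log(1/h)$.

Then, for small $h$,
$$\|A_h^{-1}-\Pi A^{-1}\|_{X_0\to X_0}\ge c(C_1)\,h^{9/5}.$$

The proof of Theorem 2(a) also settles the support-only problem in the plane.

**Corollary 4.** Let $d=2$ and let the mesh be quasi-uniform. For every $\Lambda$ there is a space $V_h\subset H_0^1(\Omega)$, spanned by at most $C$ functions per cell, each supported within $C$ layers of its cell, such that
$$\inf_{v\in V_h}\|\nabla(u-v)\|\le Ch\|f\|$$
whenever $u\in H^1_0(\Omega)$ and $-\operatorname{div}\Lambda\nabla u=f\in L^2$.

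We now return to (1.1). As in [CG], assume:

- $\eta$ is continuous and nondecreasing, with $\eta(0)=0<\eta(u)$ for $u>0$;
- $p$ is locally absolutely continuous on $(0,\infty)$, with $p'>0$ and $p(\infty)=\infty$;
- $p$ and $\sqrt\eta\,p'$ are integrable near $0$, and $V$ is Lipschitz.

Let $0\le u_0\in L^\infty$ be nonzero. Set $p^{-1}(z)=0$ for $z\le p(0)$, and define
$$\Phi(z)=\int_{-\infty}^z\eta\circ p^{-1},\qquad\xi(u)=\int_0^u\sqrt\eta\,p',\qquad\Gamma(u)=\int_0^up .$$
With $\omega=1$, $V_K=(\Pi V)_K$ and $u^0=\Pi u_0$, consider the scheme
$$|K|\frac{u_K^n-u_K^{n-1}}{\Delta t}+\sum_LF_{KL}(u^n)=0,\tag{1.3}$$
$$F_{KL}(u)=\tau_{KL}\Big[\Phi\big(p(u_K)-(V_L-V_K)^+\big)-\Phi\big(p(u_L)-(V_K-V_L)^+\big)\Big].$$

**Theorem 5.** Use a network from Theorem 1(c) or Theorem 2.

(a) For every $\Delta t>0$, (1.3) has a unique nonnegative solution. The scheme conserves mass, preserves order, is an $L^1$ contraction, and keeps the equilibria $p^{-1}(c-V_K)$ fixed. The free energy $\sum_K|K|(\Gamma(u_K^n)+V_Ku^n_K)$ is nonincreasing.

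(b) Let $h,\Delta t\to0$ with $h\log(1/h_{\min})\to0$. Then the discrete solutions are relatively compact in $L^q(\Omega\times(0,T))$ for $q<\infty$. Every limit is a weak solution of (1.1) in the sense of [CG, Definition 1]: $\xi(u)\in L^2(0,T;H^1)$, and the initial-boundary value problem holds weakly with flux $-\Lambda(\sqrt{\eta(u)}\nabla\xi(u)+\eta(u)\nabla V)$.

(c) In the linear case $\eta(u)=u$, $p=\log$, write $u=e^{-V}v$. The equation becomes $\partial_tv+Av=0$, with weight $e^{-V}$ and tensor $e^{-V}\Lambda$. Each of the second-order networks above, built for these data, satisfies
$$\|e^{-tA_h}v_0-\Pi e^{-tA}v_0\|\le Ch^2t^{-1}\|v_0\|\qquad(v_0\in X,\ t>0).$$
Here $V$ need only be bounded and measurable, and $C$ also depends on $\|V\|_\infty$.

**Scope.** As in multiscale methods, the transmissibilities come from auxiliary elliptic problems. These can be taken local in Theorem 1(c), whereas Theorem 2(a) uses global information on $\Lambda$. The constants involve a Harnack constant and may be large under strong anisotropy. No claim is made about practical cost, and no rate is claimed for the nonlinear equation.

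## 2. Proof of Theorem 1

We use the penalized energy minimization of Chung, Efendiev and Leung [CEL, §6], a relaxation of the constructions in [MP, Ow]. The new point is that a sufficiently weak penalty, still of order $h_K^{-2}$, produces nonnegative transmissibilities.

### 2.1 Local inequalities

Any two points of $\overline\Omega$ are joined in $\overline\Omega$ by a path of length at most $C$ times their distance. The cells whose closures meet a path form a connected subgraph. The cells within distance $\theta h_K$ of $K$ have diameters comparable to $h_K$, so their number is bounded. It follows that $\rho(K,L)\le C$ whenever $\operatorname{dist}(K,L)\le ch_K$.

Normalizing the functions $(1-\operatorname{dist}(\cdot,K)/(ch_K))^+$ therefore gives a partition of unity $\chi_K$. Each $\chi_K$ is supported within $C$ layers of $K$ and satisfies $|\nabla\chi_K|\le C/h_K$.

Call $w\in H^1(\Omega)$ a *supersolution* if $w\ge0$ and $(A+H^{-2})w\ge0$ weakly.

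**Lemma 2.1.** (i) $\|H^{-1}(w-\Pi w)\|\le C\|\nabla w\|$ for $w\in H^1(\Omega)$.

(ii) There is $M\ge2$ such that every supersolution satisfies $(\Pi w)_L\le M\operatorname*{ess\,inf}_Kw$ whenever $\rho(K,L)\le1$.

*Proof.* For $x\in\overline\Omega$ put $B_r=B(x,r)\cap\Omega$. There are $N_0$ and $r_0$, depending on $\Omega$, such that for $r\le r_0$ we have $|B_r|\ge cr^d$ and
$$\inf_{t\in\mathbb R}\|w-t\|_{L^2(B_r)}\le Cr\|\nabla w\|_{L^2(B_{N_0r})}.$$
If $w\ge0$ and $(A+r^{-2})w\ge0$ in $B_{N_0r}$, we also have
$$r^{-d}\int_{B_r}w\le C\operatorname*{ess\,inf}_{B_r}w .$$
These are the Poincaré inequality and the weak Harnack inequality [GT, Theorem 8.18]. Near the boundary they follow by bi-Lipschitz flattening and even reflection.

Take $r=ch_K$, with $c$ so small that $r\le H\le Ch_K$ within distance $N_0r$ of $K\cup L$. Cover the connected set $\overline K\cup\overline L$ by boundedly many balls of radius $r/2$ centered in it. Any two of the doubled balls are joined by a chain in which consecutive balls overlap in $\Omega$ in measure at least $cr^d$.

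Chaining the Harnack inequality gives (ii). Chaining the Poincaré inequality bounds $\|w-\Pi w\|_{L^2(K)}$ by $Ch_K$ times the norm of $\nabla w$ on the $N_0r$-neighborhood of $K$. These neighborhoods have bounded overlap, which gives (i). ∎

### 2.2 The exact network

Fix this $M$, and put $S=MH^2$ and $s_K=Mh_K^2$. Define
$$\|w\|_H^2=a(w,w)+\|H^{-1}w\|^2,\qquad b(w,z)=a(w,z)+(S^{-1}\Pi w,\Pi z).$$
By Lemma 2.1(i),
$$c\|w\|_H^2\le b(w,w)\le\|w\|_H^2.\tag{2.1}$$
For $v\in X$ let
$$E_*(v)=\min_{w\in H^1(\Omega)}\Big\{a(w,w)+\|S^{-1/2}(v-\Pi w)\|^2\Big\}.\tag{2.2}$$
The minimizer $Jv$ solves $(A+S^{-1}\Pi)Jv=S^{-1}v$. The symmetric operator of the quadratic form $E_*$ is
$$A_*v=S^{-1}(v-\Pi Jv)=AJv.\tag{2.3}$$
Since $J1=1$, this operator annihilates constants. It therefore has two-point form, with
$$\tau^*_{KL}=-(A_*\mathbf 1_K,\mathbf 1_L)=s_L^{-1}\int_LJ\mathbf 1_K\,d\mu.\tag{2.4}$$

If $A_*v=f$, then (2.3) gives $AJv=f$ and $v=\Pi Jv+Sf$. This proves (b). From (2.2) and Lemma 2.1(i) we also obtain
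$$E_*(v)\le\|S^{-1/2}v\|^2,\qquad E_*(\Pi w)\le a(w,w),\qquad\|\nabla Jv\|^2+\|H^{-1}(v-Jv)\|^2\le CE_*(v).\tag{2.5}$$

**Positivity.** The operator $G=(A+H^{-2})^{-1}$ preserves positivity, by the weak maximum principle. Write
$$A+S^{-1}\Pi=(A+H^{-2})-H^{-2}(1-\Pi/M),\qquad U=GH^{-2}(1-\Pi/M).$$
In the inner product of $\|\cdot\|_H$, the operator $U$ represents the form $\|w\|_H^2-b(w,w)$. By (2.1) its norm is at most $1-c$. Hence
$$Jv=\sum_{n\ge0}U^nGS^{-1}v .$$
If $w$ is a supersolution, Lemma 2.1(ii) gives $w-\Pi w/M\ge0$, so $Uw$ is again a supersolution. Thus $Jv$ is a supersolution whenever $v\ge0$. By (2.4), $\tau^*_{KL}\ge0$.

**Lower bound.** In (2.2) take $v=\mathbf 1_K$ and $w=t\,(1-\operatorname{dist}(\cdot,K)/(\theta h_K))^+$. This gives
$$\frac{\mu(K)}{s_K}\big(1-(\Pi J\mathbf 1_K)_K\big)=E_*(\mathbf 1_K)\le\frac{\mu(K)}{s_K}\big((1-t)^2+Ct^2\big).$$
Minimizing in $t$ gives $(\Pi J\mathbf 1_K)_K\ge c$. Lemma 2.1(ii), applied along a shortest path, gives $(\Pi J\mathbf 1_K)_L\ge cM^{-\rho(K,L)}$. With (2.4) and symmetry, this is the lower bound in (a).

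**Upper bound.** Fix $K$ and put $\bar\rho=\sum_L\rho(K,L)\chi_L$. Then $|\nabla\bar\rho|\le C/H$, and $|\bar\rho-\rho(K,L)|\le C$ on each cell $L$. Let $z=e^{\gamma\bar\rho}J\mathbf 1_K$ with $0<\gamma\le1$. Expanding the gradients and the cell averages gives
$$b(z,z)-C\gamma\|z\|_H^2\le b(e^{-\gamma\bar\rho}z,e^{\gamma\bar\rho}z)=(S^{-1}\mathbf 1_K,e^{\gamma\bar\rho}z)\le Ch_K^{d/2-1}\|z\|_H .$$
For small $\gamma$, (2.1) yields
$$\|e^{\gamma\bar\rho}J\mathbf 1_K\|_H\le Ch_K^{d/2-1}.\tag{2.6}$$
The Cauchy–Schwarz inequality in (2.4) completes the proof of (a).

### 2.3 Truncation and consistency

The truncated network satisfies $|\tau_{KL}-\tau^*_{KL}|\le Ce^{-\gamma R}$. There are at most $Ch_{\min}^{-d}$ cells, each of measure at least $ch_{\min}^d$. So, for any fixed $\varepsilon>0$,
$$\|A_h-A_*\|_{L^q\to L^q}\le Ch_{\min}^{-2d}e^{-\gamma R}\le\varepsilon h_{\min}^2$$
once the constant in $R$ is large. By (b), $A_*^{-1}$ is bounded in $L^q$. For small $\varepsilon$, a Neumann series gives $\|A_h^{-1}-A_*^{-1}\|_{L^q\to L^q}\le Ch^2$. Together with (b), this proves (c). ∎

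The same argument allows local computation. Replace $J\mathbf 1_K$ by its Galerkin approximation for $b$ among functions supported within $R+C$ layers of $K$. By (2.6), a cutoff and Céa's lemma, this changes (2.4) by $O(e^{-\gamma R})$. One then symmetrizes and takes positive parts.

Since $\|v\|^2\le CE_*(v)$ on $X_0$, the truncated networks have the following two properties. We will also prove them for the networks of Theorem 2.

- **(C1)** $\frac12E_*(v)\le E_h(v)\le2E_*(v)$.
- **(C2)** $|(E_h-E_*)(v,\Pi\psi)|\le C_\psi h\,E_*(v)^{1/2}$ for all $\psi$ in a dense subspace of $H^1(\Omega)$ that does not depend on the mesh.

By (C1) and (2.5), $\|A_h\|\le Ch_{\min}^{-2}$.

**Lemma 2.2.** Assume (C1) and (C2), and let $h\to0$. For every $\psi\in H^1(\Omega)$,
$$|E_h(v,\Pi\psi)-a(Jv,\psi)|\le o(1)\,E_h(v)^{1/2}\quad\text{uniformly in }v\in X.$$
Moreover, $A_h^{-1}\Pi f\to A^{-1}f$ in $L^2$ for every $f\in L^2$ of mean zero.

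*Proof.* By (2.3), $E_*(v,\Pi\psi)=a(Jv,\psi)$. The first claim follows from (C2) on the dense subspace, and extends to all $\psi$ by (C1) and (2.5).

The functions $v_h=A_h^{-1}\Pi f$ have bounded energy. By (2.5), $Jv_h$ is bounded in $H^1$ and $v_h-Jv_h\to0$ in $L^2$. By the first claim, every weak limit of $Jv_h$ equals $A^{-1}f$. Rellich's theorem finishes the proof. ∎

## 3. Networks of bounded range

In this section and the next, the mesh is quasi-uniform. We may assume that $h$ is small, since otherwise the number of cells is bounded and $\tau^*$ itself proves Theorem 2.

Choose $x_K\in K$ and put $\langle K,L\rangle=1+\rho(K,L)$. By §2.1 this is comparable to $1+|x_K-x_L|/h$. In particular, at most $Cn^d$ cells lie within $n\ge1$ layers of a given cell.

We will replace each long connection by a signed combination of short ones. The replacement is exact when either argument belongs to all the local model spaces along the connection. Its coefficients are small enough to be absorbed by the positive short connections.

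### 3.1 Model spaces

Suppose that each cell has a finite-dimensional space $W_K$ of bounded functions on $\Omega$, containing the constants. With $B_r=B(x_K,r)\cap\Omega$, assume
$$\sup_{B_{\lambda r}}|\varphi|\le C\lambda^N\sup_{B_r}|\varphi|,\qquad|\varphi(x)-\varphi(y)|\le C\Big(\frac{|x-y|}r\Big)^\beta\sup_{B_r}|\varphi|\tag{3.1}$$
for $\varphi\in W_K$, $r\le1$, $\lambda\ge1$ and $x,y\in B_r$. Here $\beta>0$ and $N\ge d+3$ are constants.

Take $r=R_0h$, and let $\mathcal N_K$ be the set of cells that meet $B_r$. By (3.1),
$$\sup_{B_r}|\varphi-\Pi\varphi|\le CR_0^{-\beta}\sup_{B_r}|\varphi| .$$
Fix $R_0$ so large that $\sup_{B_r}|\varphi|\le2\max_{\mathcal N_K}|\Pi\varphi|$ for all $\varphi\in W_K$.

For $v\in X$, let $\varphi\in W_K$ minimize $\sum_{L\in\mathcal N_K}(v-\Pi\varphi)_L^2$, and set $P_Kv=\Pi\varphi$. The map $P_K$ is linear, depends only on the values in $\mathcal N_K$, and fixes $\Pi W_K$. It satisfies
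$$|(P_Kv)_L|\le C\langle K,L\rangle^N\max_{\mathcal N_K}|v|.\tag{3.2}$$
Consequently
$$\varepsilon_K(v):=\max_L\frac{|(v-P_Kv)_L|}{\langle K,L\rangle^N}\le C\inf_{\varphi\in W_K}\max_L\frac{|(v-\Pi\varphi)_L|}{\langle K,L\rangle^N}.\tag{3.3}$$

Define the seminorm $[v]^2=h^{d-2}\sum_K\varepsilon_K(v)^2$. Taking the constant $\varphi=v_K$ in (3.3) and summing differences along shortest paths gives
$$\varepsilon_K(v)^2\le C\sum_{\rho(I,I')=1}\langle K,I\rangle^{1-2N}(v_I-v_{I'})^2.$$
Since $2N-1>d$ and $\tau^*$ is coercive,
$$[v]^2\le CE_*(v).\tag{3.4}$$

**Proposition 3.1.** There is a coercive network of bounded range that satisfies (C1) and
$$|E_h(v,w)-E_*(v,w)|\le[v]\,[w].\tag{3.5}$$
It is second order provided that
$$[\Pi u]\le Ch\|Au\|\qquad(u\in D(A)).\tag{3.6}$$

*Proof.* For each pair $\{K,L\}$ with $n=\rho(K,L)>R$, choose a shortest path $K=K_0,\dots,K_n=L$. Write $P_j=P_{K_j}$ and $\delta v=v_K-v_L$. Define
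$$\lambda_0(v)=(v-P_0v)_K+(P_0v-P_1v)_L,\qquad\lambda_j(v)=(P_jv-P_{j+1}v)_L\quad(0<j<n),\qquad\lambda_n(v)=(P_nv-v)_L .$$
The sum $\lambda=\sum_j\lambda_j$ telescopes to $\delta-\delta P_0$. Put
$$Q_{KL}(v,w)=(\delta P_0v)(\delta P_0w)+\sum_{j=0}^n\big[\lambda_j(v)\,\delta P_jw+\lambda_j(w)\,\delta P_jv\big].$$
Then
$$\delta v\,\delta w-Q_{KL}(v,w)=\sum_j\big[\lambda_j(v)(\delta w-\delta P_jw)+\lambda_j(w)(\delta v-\delta P_jv)\big]-\lambda(v)\lambda(w).$$
Let $\varepsilon(v)^2=\sum_j\varepsilon_{K_j}(v)^2$. Each of $\lambda_j(v)$, $\lambda(v)$ and $\delta v-\delta P_jv$ is bounded by $Cn^N\varepsilon(v)$. Hence
$$|\delta v\,\delta w-Q_{KL}(v,w)|\le Cn^{2N+1}\varepsilon(v)\varepsilon(w).\tag{3.7}$$

The functionals $\lambda_j$ and $\delta P_j$ annihilate constants. They depend only on the values within $R_1$ layers of $K_j$, where $R_1$ is independent of $R$. By (3.2) they are bounded by $Cn^N\max|v|$.

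Now set
$$E_h(v,w)=\sum_{\rho(K,L)\le R}\tau^*_{KL}\,\delta v\,\delta w+\sum_{\rho(K,L)>R}\tau^*_{KL}\,Q_{KL}(v,w).\tag{3.8}$$
This form is symmetric and annihilates constants. It therefore has two-point form, with $\tau_{II'}=-E_h(\mathbf 1_I,\mathbf 1_{I'})$.

A given cell lies within $R_1$ layers of at most $Cn^{2d}$ of the chosen paths of length $n$. Put
$$t(R)=\sum_{n>R}n^{2d+2N+1}e^{-\gamma n},$$
which tends to $0$ as $R\to\infty$. Theorem 1(a), (3.7) and the Cauchy–Schwarz inequality give
$$|E_h(v,w)-E_*(v,w)|\le Ct(R)[v][w].$$

Evaluated at $(\mathbf 1_I,\mathbf 1_{I'})$, the second sum in (3.8) vanishes if $\rho(I,I')>2R_1$. Otherwise it is at most $Ct(R)h^{d-2}$ in absolute value, while $\tau^*_{II'}\ge cM^{-2R_1}h^{d-2}$. Take $R\ge2R_1$ to be a large constant. Then $\tau_{II'}\ge\frac12\tau^*_{II'}$ for $\rho(I,I')\le R$, and $\tau_{II'}=0$ otherwise. Moreover (3.5) holds, and so does (C1), by (3.4).

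Finally assume (3.6). Let $f,g\in X_0$, and put $v=A_*^{-1}f$, $w=A_*^{-1}g$ and $v'=A_h^{-1}f$. By Theorem 1(b), (3.4) and (2.5),
$$[v]\le[\Pi A^{-1}f]+[Sf]\le Ch\|f\|,$$
and likewise $[w]\le Ch\|g\|$. The identity $E_h(v'-v,\cdot)=(E_*-E_h)(v,\cdot)$, with (3.4), (3.5) and (C1), gives $[v'-v]\le C[v]$. Therefore
$$|(v'-v,g)|=|(E_*-E_h)(v',w)|\le[v'][w]\le Ch^2\|f\|\|g\|.\qquad∎$$

### 3.2 Proof of Theorem 2(b)

Let $W_K$ be the affine functions. They satisfy (3.1), because $B_r$ contains a ball of radius $cr$.

Extend $u\in H^2(\Omega)$ to $H^2(\mathbb R^d)$. Let $m_j(K)$ be the root mean square of $|D^2u|$ on $B(x_K,2^jh)$, and let $\varphi_j$ be the best affine approximation of $u$ in $L^2$ of this ball. The root mean square of $u-\varphi_j$ there is at most $C4^jh^2m_j(K)$. For $L\subset B(x_K,2^ih)$, telescoping gives
$$|(\Pi(u-\varphi_0))_L|\le Ch^22^{i(2+d/2)}\sum_{j\le i}m_j(K).$$
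By (3.3), $\varepsilon_K(\Pi u)\le Ch^2\sum_j2^{-j}m_j(K)$. Since $\sum_Kh^dm_j(K)^2\le C\|u\|_{H^2}^2$ for each $j$, we obtain
$$[\Pi u]\le Ch\|u\|_{H^2}.$$
With (3.4) and (3.5), this gives (C2) on $H^2(\Omega)$, so Lemma 2.2 gives convergence. Under $H^2$ regularity it also gives (3.6). ∎

## 4. The plane

We construct model spaces for an arbitrary measurable tensor. They are a version of Bers's formal powers. We use the following standard facts from [AIM, Chapters 3–5 and §16.1]. Let $\Lambda$ be symmetric and uniformly elliptic on $\mathbb C$, and equal to the identity outside a compact set.

**(Q1)** In a disc, the solutions of $\operatorname{div}\Lambda\nabla g=0$ are exactly the real parts of the $H^1_{\rm loc}$ solutions of
$$F_{\bar z}=\nu_1F_z+\nu_2\overline{F_z}.\tag{4.1}$$
The coefficients depend only on $\Lambda$, have compact support, and satisfy $|\nu_1|+|\nu_2|\le1-c$. The function $\operatorname{Im}F$ solves a uniformly elliptic equation in divergence form, and $|\nabla\operatorname{Im}F|\le C|\nabla g|$.

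**(Q2)** Each solution of (4.1), in a disc or in $\mathbb C$, is a holomorphic function of a quasiconformal homeomorphism $\Theta$ of $\mathbb C$. The map $\Theta$ may depend on the solution. It preserves orientation, satisfies $\Theta(0)=0$ and $\Theta(z)=z+O(1)$ at infinity, and obeys
$$\frac{|\Theta(x)-\Theta(z)|}{|\Theta(y)-\Theta(z)|}\le C\max(t^\beta,t^{1/\beta}),\qquad t=\frac{|x-z|}{|y-z|}.\tag{4.2}$$
Here $C$ and $\beta\in(0,1]$ depend only on the ellipticity.

Write $D_r=\{|z|<r\}$.

**Lemma 4.1.** There is a space $W$ of entire solutions of $\operatorname{div}\Lambda\nabla\varphi=0$, of bounded dimension and containing the constants, with two properties.

(i) The estimates (3.1) hold on all discs in $\mathbb C$.

(ii) Let $g$ be a solution in $D_r$ with $|g|\le1$, and let $0<s_0\le r$. Then some $\varphi\in W$ satisfies $|\varphi|\le C$ on $D_r$ and
$$|g-\varphi|\le C(s/r)^3\quad\text{on }D_s,\qquad s_0\le s\le r .$$

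*Proof.* Fix an integer $n\ge3/\beta$. Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. Since $\mathcal S$ is an isometry of $L^2$, for each complex polynomial $q$ of degree less than $n$ the equation
$$\zeta=\nu_1(q'+\mathcal S\zeta)+\nu_2\overline{(q'+\mathcal S\zeta)}$$
has a unique solution $\zeta\in L^2$. This solution has compact support. The function $P=q+\mathcal C\zeta=q+O(1/z)$ solves (4.1).

These functions form a real vector space $\mathcal P$ of dimension $2n$. By (Q2) and Liouville's theorem, each has the form $P=Q\circ\Theta$, with $Q$ a polynomial of degree less than $n$. A nonzero $P$ thus has fewer than $n$ zeros. Hence evaluation at any $n$ distinct points is a bijection from $\mathcal P$ to $\mathbb C^n$. Put $W=\operatorname{Re}\mathcal P$.

(i) Consider a disc $D(z,r)$ and put $\varrho=\min_{|y-z|=r}|\Theta(y)-\Theta(z)|$. The image of this disc contains $D(\Theta(z),\varrho)$. By (4.2), the image of $D(z,\lambda r)$ lies in $D(\Theta(z),C\lambda^{1/\beta}\varrho)$, and
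$$|\Theta(x)-\Theta(y)|\le C\varrho\,(|x-y|/r)^\beta\qquad(x,y\in D(z,r)).$$
Now apply the growth and gradient bounds for the real polynomial $\operatorname{Re}Q$, which has degree less than $n$.

(ii) Write $g=\operatorname{Re}F$. By (Q1), Caccioppoli's inequality and local boundedness, we may add an imaginary constant so that $|F|\le C_0$ on $D_{r/2}$. Let $P=Q\circ\Theta\in\mathcal P$ agree with $F$ at $n$ distinct points of $D_{\min(s_0,cr)}$. Put $\varrho=\min_{|z|=r/4}|\Theta(z)|$. If $c$ is small, (4.2) shows that $|\Theta|<\varrho/2$ at these points.

We first bound $P$, which we may assume is nonzero. Choose $t\in[\varrho/2,\varrho]$ at distance at least $\varrho/(4n)$ from the moduli of all roots of $Q$. Comparing linear factors gives
$$\max_{|w|\le\varrho}|Q|\le(1+8n)^n\min_{|w|=t}|Q|.$$
Suppose the minimum exceeds $C_0$. Then $|F|<|P|$ on the Jordan curve $\{|\Theta|=t\}\subset\overline{D_{r/4}}$. So $P-F$ has the same winding number along this curve as $P$, and that number is less than $n$. But $P-F$ solves (4.1) and has $n$ zeros inside the curve. By (Q2) and the argument principle, its winding number is at least $n$, a contradiction.

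Thus $|Q|\le C$ on $\{|w|\le\varrho\}$, and (4.2) gives $|P|\le C$ on $D_r$.

Next write $F-P=Y\circ\Theta'$ by (Q2), and put $\varrho'=\min_{|z|=r/2}|\Theta'(z)|$. The function $Y$ is holomorphic and bounded by $C$ in $\{|w|<\varrho'\}$. For $s_0\le s\le cr$, it has $n$ zeros in the set
$$\Theta'(D_s)\subset\{|w|\le\epsilon\varrho'\},\qquad\epsilon=C(s/r)^\beta\le\tfrac12 .$$
Dividing by the corresponding Blaschke product gives $|Y|\le C(3\epsilon)^n\le C(s/r)^3$ on that set. For $s>cr$ the estimate follows from the bound on $P$. Take $\varphi=\operatorname{Re}P$. ∎

### Proof of Theorem 2(a)

There is $r_*>0$ such that each $x_K$ admits a uniformly bi-Lipschitz map $\Psi$ of the plane with the following properties: $\Psi(x_K)=0$, and in $D_{r_*}$ the set $\Psi(\Omega)$ coincides with the plane or with a half-plane.

Transport the tensor by $\Psi$, extend it to $D_{r_*}$ by reflection, and set it equal to the identity outside $D_{r_*}$. Let $W_K=\{\varphi\circ\Psi:\varphi\in W\}$, with $W$ from Lemma 4.1. Since $\Psi(B_r)$ contains a disc of radius $cr$ and lies in $D_{Cr}$, (3.1) holds.

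Let $Au=f$, with $u$ of mean zero. Since $d=2$, we have $\|u\|_\infty\le C\|f\|$. After transport and even reflection, $u$ becomes a solution $\tilde u$ in $D_{r_*}$ with a source $\tilde f$, and
$$\|\tilde f\|_{L^2(D_r)}\le C\|f\|_{L^2(B_{Cr})}.$$
Put $r_j=2^jh$, and let $m$ be the largest index with $r_m\le r_*$. Define
$$\sigma_j=r_j\|\tilde f\|_{L^2(D_{r_j})}\quad(0\le j\le m),\qquad\sigma_{m+1}=\|f\|,\qquad e_K=\sum_{j=0}^m8^{-j}\sigma_{j+1}.$$

Let $u_j$ solve the homogeneous equation in $D_{r_j}$ with the boundary values of $\tilde u$, and put $u_{m+1}=0$. Stampacchia's estimate gives $|\tilde u-u_j|\le C\sigma_j$ on $D_{r_j}$. So $g_j=u_j-u_{j+1}$ is a solution in $D_{r_j}$ bounded by $C\sigma_{j+1}$.

Apply Lemma 4.1(ii) to $g_j$ with $s_0=h$, obtaining $\varphi_j$, and put $\varphi=\sum_{j=0}^m\varphi_j$. On $D_{r_i}$ with $i\le m$, we have $\tilde u=(\tilde u-u_i)+\sum_{j\ge i}g_j$. Therefore
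$$|\tilde u-\varphi|\le C\sigma_i+C\sum_{j\ge i}8^{i-j}\sigma_{j+1}+C\sum_{j<i}2^{N(i-j)}\sigma_{j+1}\le C2^{Ni}e_K .\tag{4.3}$$
On the rest of the bounded set $\Psi(\Omega)$, both $|u\circ\Psi^{-1}|$ and $|\varphi|$ are at most $C2^{Nm}e_K$. Hence
$$|u-\varphi\circ\Psi|(x)\le Ce_K(1+|x-x_K|/h)^N\qquad(x\in\Omega),$$
and (3.3) gives $\varepsilon_K(\Pi u)\le Ce_K$.

Each point lies in at most $C4^j$ of the balls $B(x_K,Cr_j)$. So
$$\Big(\sum_K\sigma_j(K)^2\Big)^{1/2}\le C4^jh\|f\|.$$
This also holds for $j=m+1$, because $4^m$ is comparable to $h^{-2}$. Summing with the weights $8^{-j}$ gives
$$\sum_Ke_K^2\le Ch^2\|f\|^2.\tag{4.4}$$
This proves (3.6), and Proposition 3.1 gives the theorem. Property (C2) holds on the dense subspace $D(A)$. ∎

### Proof of Corollary 4

We may again assume that $h$ is small. Repeat the argument with odd reflection. Estimates (4.3) and (4.4) are unchanged.

For cells within distance $h$ of $\partial\Omega$, center the chart at a nearest boundary point and replace the functions of $W$ by their odd parts. These are still solutions, and they vanish on the flattened boundary. They still satisfy (4.3), because $\tilde u$ is odd.

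Put $V_h=\sum_K\chi_KW_K\subset H_0^1(\Omega)$, and let $\varphi_K\in W_K$ be the approximation of $u$ just constructed. Caccioppoli's inequality gives
$$\|\nabla(\chi_K(u-\varphi_K))\|^2\le Ce_K^2+Ch^2\|f\|^2_{L^2(\operatorname{supp}\chi_K)}.$$
Sum over $K$, using bounded overlap and (4.4). ∎

## 5. Proof of Theorem 3

We build two functions whose cell averages are supported on opposite sides of a slab. They nevertheless interact across the slab, through an oscillation that has zero average on every cell. The construction adapts the counterexamples to unique continuation of Pliś [Pl] and Miller [Mi].

Call the first three coordinates $x,y,z$, and write $\nabla'=(\partial_y,\partial_z)$. Nothing depends on the other coordinates, in which the tensor is the identity. Let $\chi$ be a smooth function that rises from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$.

**Lemma 5.1.** There are absolute constants $c_0\in(0,1)$ and $T$ such that the following holds for each integer $q\ge2$. On a slab $0\le x\le T_q\le T$ there is a uniformly elliptic tensor $\operatorname{diag}(1,B)$, with $B$ a symmetric $2\times2$ field, and a solution
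$$w=f(x)\cos y+g(x)\cos qz$$
of the homogeneous equation such that
$$(w,\partial_xw)=(1,-1)\cos y\ \text{ at }x=0,\qquad(w,\partial_xw)=\frac{c_0}q(1,-q)\cos qz\ \text{ at }x=T_q .$$
The normal flux vanishes on the planes $y\in\pi\mathbb Z$ and $z\in\pi\mathbb Z$.

*Proof.* Begin with $w=f\cos y+g\cos z$ on $0\le x\le x_1+1$, where
$$x_1=4\log(1/\epsilon),\qquad f=(1-\chi(x-x_1))e^{-x},\qquad g=\epsilon\chi(x)e^{-x/2}.$$
For $B_0=\operatorname{diag}(1,1/4)$,
$$\partial_x^2w+\operatorname{div}'(B_0\nabla'w)=(f''-f)\cos y+(g''-g/4)\cos z .$$
This vanishes for $1\le x\le x_1$.

On $[0,1]$ only the second term is present, and $e=g''-g/4$ satisfies $|e|\le C\epsilon f$. The field
$$\sigma=-e\,(\sin y\cos y\cos z,\ 2\sin^2y\sin z)$$
satisfies $\operatorname{div}'\sigma=-e\cos z$ and $|\sigma|\le3|e||\sin y|\le C\epsilon|\nabla'w|$. A multiple of an orthogonal reflection gives a measurable symmetric matrix $B_1$ with $B_1\nabla'w=\sigma$ and $|B_1|\le C\epsilon$. Take $B=B_0+B_1$.

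On $[x_1,x_1+1]$ only the first term is present, and $|f''-f|\le Ce^{-x}\le C\epsilon g$. The same correction applies with $y$ and $z$ exchanged. Fix $\epsilon$ so small that $x_1\ge1$ and $|B_1|\le1/8$.

Now substitute $qz$ for $z$, and multiply $B$ on both sides by $\operatorname{diag}(1,1/q)$. At $x=x_1+1$ we have $f=f'=0$ and $(g,g')=(4c_0,-2c_0)$, which defines an absolute constant $c_0$.

Continue with $f=0$ and the convex quadratic $g$ that ends at $(g,g')=(c_0/q,-c_0)$. This takes a length of at most $8/3$. On this last piece use $B=\operatorname{diag}(1,g''/(q^2g))$. The claim about the flux follows from the formulas. ∎

**The tensor.** Fix an even $q$ so large that $T/(q-1)\le1$ and $c_0\ge q^{-1/10}$. For large odd $m$, put
$$k=q^m,\qquad h=2\pi/k,\qquad\alpha=(c_0/q)^{m-1}\ge k^{-11/10}.$$
Let $\ell$ be the least integer such that $b=e^{-4\pi\ell}$ satisfies $k^{3/2}\alpha b\le1$. Then
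$$e^{-4\pi}\le k^{3/2}\alpha b\le1,\qquad\frac{\log k}{10\pi}\le\ell\le C\log k.\tag{5.1}$$

Concatenate $m-1$ copies of the slab. In the $j$-th copy, shrink all variables by the factor $q^j$, multiply the solution by $(c_0/q)^{j-1}$, and exchange $y$ and $z$ if $j$ is even. The values of $w$ and $\partial_xw$ match at the interfaces. The ellipticity does not depend on $m$.

Place this chain on $x_0\le x\le-\ell h$, where $x_0\ge-2$. Put $\Lambda_h=I$ on the rest of $\{x<0\}$, and extend $\Lambda_h$ evenly in $x$.

**Two interacting functions.** Let $w_1$ equal the solution on the chain, and define it elsewhere as follows.

- For $x<x_0$, let $w_1=\chi(x+3)e^{-q(x-x_0)}\cos qy$.
- For $x>-\ell h$, let $w_1=\alpha\,\zeta(x)e^{-k(x+\ell h)}\cos ky$, where $\zeta(x)=1-\chi(x/h-\ell+1)$.

Let $w_2$ be the reflection of $w_1$ in $x$. Both functions lie in $D(A)$ and have mean zero.

The function $Aw_1$ is supported in $\{x\le-2\}$ and in the layer $(\ell-1)h\le x\le\ell h$. In this layer $|Aw_1|\le Ck^2\alpha b$. By (5.1),
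$$\|Aw_i\|\le C+Ck^{3/2}\alpha b\le C.$$
The product $(Aw_1)w_2$ vanishes outside the layer and equals $-\alpha^2b(\zeta''-2k\zeta')\cos^2ky$ inside it. Hence
$$|a(w_1,w_2)|=(2\pi)^{d-1}k\alpha^2b\ge c\,k^{-1/2}\alpha\ge c\,h^{8/5}.\tag{5.2}$$

Put $v_i=\Pi w_i$. Each cell contains a full period of $\cos ky$. So $v_1$ vanishes for $x>-\ell h$, and $v_2$ vanishes for $x<\ell h$. By (5.1), $2\ell>\frac1{16}\log(1/h)$. Every operator allowed in the theorem therefore satisfies
$$(A_hv_1,v_2)=0.\tag{5.3}$$

**Cellwise constant sources.** Let $u_i=A^{-1}f_i$, with $f_i\in X_0$, be the $a$-orthogonal projection of $w_i$ onto $A^{-1}X_0$. Orthogonality means that $\Pi u_i=v_i$. By Lemma 2.1(i),
$$a(w_i-u_i,w_i-u_i)=(Aw_i,w_i-u_i)\le Ch\|\nabla(w_i-u_i)\|,$$
so $\|\nabla(w_i-u_i)\|\le Ch$.

Let $\vartheta$ be a bubble function that vanishes on cell boundaries, with $\Pi\vartheta=1$ and $|\vartheta|+h|\nabla\vartheta|\le C$. Then
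$$\|f_i\|^2=a(u_i,\vartheta f_i)=(Aw_i,\vartheta f_i)+a(u_i-w_i,\vartheta f_i)\le C\|f_i\|,$$
so $\|f_i\|\le C$. Also
$$(f_1,v_2)=a(u_1,u_2)=a(w_1,w_2)-a(w_1-u_1,w_2-u_2)=a(w_1,w_2)+O(h^2).$$
By (5.2), $|(f_1,v_2)|\ge ch^{8/5}$ for small $h$.

**Conclusion.** Let $Z=A_h^{-1}-\Pi A^{-1}$ on $X_0$, and take adjoints in $X_0$. Since $\Pi A^{-1}$ is symmetric there,
$$A_hv_1=f_1-A_hZf_1,\qquad A_h^*v_2=f_2-A_h^*Z^*f_2 .$$
Substituting into (5.3) gives
$$(f_1,v_2)=(Zf_1,f_2)-(A_hZf_1,Z^*f_2).$$
Thus $ch^{8/5}\le\|Z\|+C_1h^{-2}\|Z\|^2$, which forces $\|Z\|\ge c(C_1)h^{9/5}$. ∎

## 6. Proof of Theorem 5

The flux in (1.3) follows the hydrostatic reconstruction of [ABBKP]. In parts (a) and (b), constants may also depend on the data of (1.1) and on $T$. Write $\delta v=v_K-v_L$.

### Part (a)

The flux has the form $F_{KL}=\tau_{KL}[\beta_{KL}(u_K)-\beta_{LK}(u_L)]$. Each $\beta_{KL}$ is continuous and nondecreasing on $[0,\infty)$ and vanishes at $0$. With $\mathfrak h_K=p(u_K)+V_K$ and $V_{KL}=\max(V_K,V_L)$,
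$$F_{KL}=\tau_{KL}\big[\Phi(\mathfrak h_K-V_{KL})-\Phi(\mathfrak h_L-V_{KL})\big].\tag{6.1}$$
The fluxes are antisymmetric, so mass is conserved. For $u_K^\infty=p^{-1}(c-V_K)$, both terms in the bracket equal $\Phi(c-V_{KL})$, so $u^\infty$ is stationary.

*Existence.* Choose $c$ so that $u^{n-1}\le u^\infty$. Given $u\ge0$, define $\bar u\ge0$ by
$$|K|\bar u_K+\Delta t\sum_L\tau_{KL}\beta_{KL}(\bar u_K)=|K|u_K^{n-1}+\Delta t\sum_L\tau_{KL}\beta_{LK}(u_L).$$
The map $u\mapsto\bar u$ is continuous and sends $\{0\le u\le u^\infty\}$ into itself. Brouwer's theorem gives a solution.

*Contraction.* Subtract the equations for two solutions, and sum over the cells where $u_K^n>\tilde u_K^n$. Fluxes within this set cancel, and the differences of fluxes leaving it are nonnegative. Hence
$$\|(u^n-\tilde u^n)^+\|_1\le\|(u^{n-1}-\tilde u^{n-1})^+\|_1 .$$
This gives uniqueness, order preservation and the $L^1$ contraction.

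*Free energy.* If $p(0)=-\infty$, then $\Phi>0$ on $\mathbb R$. A zero value of $u^n$ would then propagate to all neighbors, and so to all cells, contradicting conservation of mass. Thus $\mathfrak h^n$ is finite in all cases.

Multiply (1.3) by $\Delta t\,\mathfrak h_K^n$, sum, and use the convexity of $\Gamma$. The free energy decreases by at least
$$\Delta t\sum_{\{K,L\}}F_{KL}(u^n)\,\delta\mathfrak h^n,\tag{6.2}$$
which is nonnegative by (6.1).

### Part (b)

Let $u_h$ be the solution, taken piecewise constant in time. Comparison with an equilibrium gives $0\le u_h\le C$. The hypothesis on the meshes ensures that
$$\ell_h:=\max\{\operatorname{diam}(K\cup L):\tau_{KL}>0\}\to0 .$$

*Energy bound.* Let $\Xi(z)=\int_{-\infty}^z\sqrt{\Phi'}$, so that $\Xi\circ p=\xi$. Orient a connection so that $\delta V=V_K-V_L\ge0$. By the Cauchy–Schwarz inequality,
$$F_{KL}\,\delta\mathfrak h\ge\tau_{KL}\big[\Xi(p(u_K))-\Xi(p(u_L)-\delta V)\big]^2\ge\tau_{KL}\big[\tfrac12(\delta\xi(u))^2-C(\delta V)^2\big].$$
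By (C1) and (2.5), $E_h(\Pi V)\le C$. Summing (6.2) over the time steps therefore gives
$$\int_0^TE_h(\xi(u_h))\,dt\le C.\tag{6.3}$$
Since $\tau\ge0$, a similar bound holds for every Lipschitz function of $\xi(u_h)$. In particular it holds for $\phi(u_h)$, where $\phi=\Phi\circ p$.

With the same orientation,
$$F_{KL}=\tau_{KL}\big[\delta\phi(u)+\eta_{KL}\,\delta V\big],\tag{6.4}$$
where $\eta_{KL}$ is the mean of $\Phi'$ over $[p(u_L)-\delta V,p(u_L)]$. The function $\Phi'$ is uniformly continuous on every half-line $(-\infty,z]$. So $\eta_{KL}=\eta(u_L)+o(1)$, uniformly over the connections.

*Compactness.* Test (1.3) with $\Pi\psi$, and use (6.3), (6.4) and $E_h(\Pi\psi)\le C\|\nabla\psi\|^2$. This bounds the discrete time derivative in $L^2(0,T;(H^1)')$. By the Arzelà–Ascoli theorem, a subsequence of $u_h$ converges to some $u$ strongly in $L^2(0,T;(H^1)')$, and weakly-$*$ in $L^\infty$.

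By (2.5), $J\xi(u_h)$ is bounded in $L^2(0,T;H^1)$ and differs from $\xi(u_h)$ by $O(h)$ in $L^2$. Hence
$$\iint(u_h-u)\big(\xi(u_h)-\xi(u)\big)\to0 .$$
Since $\xi$ is strictly increasing, $u_h\to u$ in measure, and so in $L^q$ for all $q<\infty$. Also $\xi(u)\in L^2(0,T;H^1)$.

*The limit equation.* Lemma 2.2 has the following consequence. Suppose $v_h\to v$ in $L^2(\Omega\times(0,T))$ and $\int_0^TE_h(v_h)\,dt\le C$. Then
$$\int_0^T\vartheta\,E_h(v_h,\Pi\psi)\,dt\to\int_0^T\vartheta\,a(v,\psi)\,dt\tag{6.5}$$
for every $\psi\in H^1(\Omega)$ and every bounded function $\vartheta(t)$.

Test the scheme with $\vartheta(t)\Pi\psi$, where $\vartheta$ and $\psi$ are smooth and $\vartheta(T)=0$. The time term converges by summation by parts. The term with $\delta\phi(u_h)$ converges by (6.5), and $\nabla\phi(u)=\sqrt{\eta(u)}\nabla\xi(u)$.

For the drift term, choose a Lipschitz function $G$ with $|G\circ\xi-\eta|\le\epsilon$ on the range of the solutions. Put $g=G(\xi(u_h))$, $V_h=\Pi V$ and $\psi_h=\Pi\psi$. Replacing $\eta_{KL}$ by $(g_K+g_L)/2$ changes $\sum\tau_{KL}\eta_{KL}\,\delta V_h\,\delta\psi_h$ by at most
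$$C(\epsilon+o(1))+C\ell_hE_h(g)^{1/2}.$$
The discrete product rule gives
$$\sum\tau_{KL}(g_K+g_L)\,\delta V_h\,\delta\psi_h=E_h(gV_h,\psi_h)+E_h(g\psi_h,V_h)-E_h(g,V_h\psi_h).$$

The products $gV_h$ and $g\psi_h$ have bounded energy after integration in time. Moreover $|V_h\psi_h-\Pi(V\psi)|\le CH^2$, so by (2.5) this difference has energy $O(h^2)$. Thus (6.5) applies to all three terms. Their limits add up to
$$2\iint\vartheta\,G(\xi(u))\,\Lambda\nabla V\cdot\nabla\psi .$$
Letting $\epsilon\to0$ identifies the drift term. Sums of products $\vartheta\psi$ are dense among the test functions, so $u$ is a weak solution.

### Part (c)

We use the resolvent method; see [Th]. Both semigroups fix constants, so let $v_0\in X_0$. For $\arg\zeta=\pm3\pi/4$, put
$$w=(\zeta+A)^{-1}v_0,\qquad w_h=(\zeta+A_h)^{-1}v_0,\qquad f=Aw=v_0-\zeta w .$$
The spectral theorem and Lemma 2.1(i) give
$$\|f\|\le C\|v_0\|,\qquad\|f-\Pi f\|=|\zeta|\,\|w-\Pi w\|\le Ch|\zeta|^{1/2}\|v_0\|.$$
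For $z=A^{-1}(f-\Pi f)$ we then have
$$\|A_h^{1/2}\Pi z\|\le C\|\nabla z\|\le Ch\|f-\Pi f\|\le Ch^2|\zeta|^{1/2}\|v_0\|.$$
The error satisfies
$$(\zeta+A_h)(w_h-\Pi w)=A_h\big[(A_h^{-1}-\Pi A^{-1})\Pi f-\Pi z\big].$$
Use (1.2) together with
$$\|A_h(\zeta+A_h)^{-1}\|\le C,\qquad\|A_h^{1/2}(\zeta+A_h)^{-1}\|\le C|\zeta|^{-1/2}.$$
This yields $\|w_h-\Pi w\|\le Ch^2\|v_0\|$. Multiplying by $e^{t\zeta}/(2\pi i)$ and integrating over the two rays gives the bound $Ch^2t^{-1}\|v_0\|$. ∎
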